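\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bk}{\mathbf k}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathscr V}
\newcommand{\E}{\mathscr E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
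\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Vector bundles which split along general zero loci]
{Vector bundles which split along general zero loci:\\ a short proof of Halic's criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halic proved that a vector bundle is a successive extension of line bundles if it splits along the zero locus of a very general section of an ample, globally generated bundle of small rank. We give a short proof which uses neither thickenings nor vanishing theorems. The same argument yields his criterion for Grassmannians and partial flag varieties. We also show that the semi-simple clause of his theorem is false, and we correct it.
\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle is called split when it is a direct sum of line bundles. On projective space this property can be tested on a plane, by Horrocks \cite{ho}. Bakhtary \cite{ba} extended the test to ample divisors in a wider class of varieties, and Halic \cite{h1} passed to higher codimension.

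Our subject is the genericity criterion \cite[Theorems 4.7 and 4.9]{h1}. Let $\V$ and $\cN$ be vector bundles on a smooth projective variety $X$, and suppose that:
\begin{itemize}
\item[(i)] $\cN$ is ample and globally generated, of rank $\nu$, and $\dim X\ge\max\{3\nu,4\}$;
\item[(ii)] $\V$ splits along the zero locus $Y_s$ of a very general section $s$ of $\cN$.
\end{itemize}
Then $\V$ is a successive extension of line bundles, so it splits if the line bundles on $X$ have no first cohomology. This is Theorem \ref{thm:main} below, whose hypotheses are slightly weaker than those of \cite{h1}.

One further clause of the original theorem \emph{cannot be proved}. It asserts that $\V$ also splits when $\End(\V_{Y_s})$ is semi-simple, and Example \ref{ex:ss} refutes it. We prove it with $Y_s$ replaced by the intersection of two general zero loci.

The proof in \cite{h1} reduces to the complex field and glues the splittings along the $Y_s$, for $s$ in a ball. The result lives on an \emph{analytic} open subset of $X$. It is carried to $X$ through the thickenings of $Y_s$, which requires the Buchsbaum--Eisenbud resolutions and Manivel's vanishing theorem. Dimension four needs a Noether--Lefschetz theorem as well. The sequels \cite{h2,h3} weaken the positivity of $\cN$, and they too work with analytic balls and thickenings.

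We keep Halic's idea of gluing by means of triple intersections \cite[Lemma 4.4, Remark 4.5]{h1}. The simplification comes from gluing a single section instead of a splitting. This can be done algebraically, so the result lives on a \emph{Zariski} open set. Its complement misses $Y_s$, hence has codimension at least three, and $H^0$ and $H^1$ do not see it. Nothing more is needed to return to $X$. This use of depth is familiar from Grothendieck's Lefschetz theory \cite{sga2}, and the induction on a summand of largest degree is the classical one for bundles on $\PP^1$.

Sections \ref{s:frame}--\ref{s:main} contain the whole proof. Section \ref{s:flag} deduces the criteria for Grassmannians and flag varieties \cite[Theorems 6.1 and 6.4]{h1}. The Grassmannian needs no separate treatment, and Bott's theorem and the estimates of cohomological dimension drop out. (A sharper test for Grassmannians is obtained in \cite{h4} by Frobenius splitting.) Section \ref{s:ample} is an independent complement on the remaining criterion \cite[Theorem 3.1]{h1}. The gain there is more modest: we follow the original plan, but use only classical vanishing theorems.


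\section{The setting and the plan of the proof}\label{s:frame}

\begin{notation}
The field $\bk$ is algebraically closed, of characteristic zero, and $X$ is a smooth, irreducible, projective $\bk$-variety of dimension $n\ge1$. We fix a vector bundle $\V$ of rank $r$ on $X$ and put $\E:=\V^\vee\otimes\V$. Restriction to a subscheme is indicated by a subscript. The word \emph{general} refers to a dense Zariski open set of parameters.

In Sections \ref{s:frame}--\ref{s:flag}, $\cN$ is a vector bundle of rank $\nu$ with a surjection $W\otimes\cO_X\to\cN$, where $W$ is a finite dimensional vector space. We write $Y_s$ for the zero scheme of $s\in W$, and
\[
Y_{st}:=Y_s\cap Y_t,\qquad Y_{ost}:=Y_o\cap Y_s\cap Y_t,\qquad
\cY:=\{(s,x)\in W\times X\mid s(x)=0\}.
\]
The projection $\pi:\cY\to W$ is proper, and $q:\cY\to X$ is a vector bundle. For $S\subset W$ open, let $\cY_S:=\pi^{-1}(S)$. By generic smoothness, the general $Y_s,Y_{st},Y_{ost}$ are either empty or smooth of codimension $\nu,2\nu,3\nu$.
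\end{notation}

\begin{definition}
The family $\cY$ is a \emph{test family} if, for general $(o,s,t)\in W^3$:
\begin{itemize}
\item[(T1)] $Y_s$ and $Y_{st}$ are connected, and $Y_{ost}$ is non-empty;
\item[(T2)] $\Pic(X)\to\Pic(Y_s)$ is surjective, and $\Pic(X)\to\Pic(Y_{st})$ is injective;
\item[(T3)] $Y_s$ meets every closed subvariety of $X$ of codimension at most two.
\end{itemize}
A \emph{neighbourhood} is a Zariski open subset of $X$ which contains some $Y_s$.
\end{definition}

As $\pi$ is proper, a neighbourhood $U$ contains the general $Y_s$. For a test family, $X\setminus U$ therefore has codimension at least three. On a smooth variety, the local cohomology of a vector bundle vanishes in degrees below the codimension of the support \cite[Expos\'e III]{sga2}. Hence
\begin{equation}\label{eq:depth}
H^i(X,\cF)\xrightarrow{\ \cong\ }H^i(U,\cF),\qquad i=0,1,
\end{equation}
for every vector bundle $\cF$ on $X$.

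The following observation \cite[\S1]{h1} is used only for the semi-simple clause and in Section~\ref{s:ample}.

\begin{lemma}\label{lm:eigen}
Let $Y\subset X$ be a non-empty closed subscheme. If $\V_Y$ splits and $\Gamma(X,\E)\to\Gamma(Y,\E_Y)$ is onto, then $\V$ splits.
\end{lemma}

\begin{proof}
Lift an endomorphism which acts on the $r$ summands of $\V_Y$ by distinct scalars. The characteristic polynomial of the lift has coefficients in $\Gamma(X,\cO_X)=\bk$, so it has $r$ distinct roots. The eigenspaces split $\V$.
\end{proof}

\noindent\textbf{Strategy.} We extend a summand of $\V_{Y_s}$ of largest degree to a line sub-bundle over a neighbourhood, divide by it, and repeat. Then \eqref{eq:depth} transfers the resulting extensions to $X$.


\section{Gluing over Zariski neighbourhoods}\label{s:glue}

In this section $\cY$ is a test family.

\begin{lemma}\label{lm:glue}
Let $\cF$ be a vector bundle on a neighbourhood $U$. Suppose that there are an integer $m$ and a vector bundle $\cG$ on $X$ such that
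\[
\cF_{Y_s}\cong\cO_{Y_s}^{\oplus m}\oplus\cG_{Y_s}\quad\text{and}\quad\Gamma(Y_{st},\cG)=0,
\qquad\text{for general }(s,t).
\]
Then $\Gamma(U,\cF)\to\Gamma(Y_o,\cF)\cong\bk^m$ is surjective for general $o$.
\end{lemma}

\begin{proof}
For general $s$, the variety $q^{-1}(Y_s)$ is irreducible and dominates $W$. So the $Y_{st}$ with $t$ general cover a dense subset of $Y_s$, and $\Gamma(Y_s,\cG)=0$. Thus the sections of $\cF$ over $Y_s$ and over $Y_{st}$ are the constant vectors in $\bk^m$. In particular:
\begin{itemize}
\item[(a)] $\Gamma(Y_s,\cF)\to\Gamma(Y_{st},\cF)$ is bijective;
\item[(b)] a section of $\cF$ over $Y_{st}$ which vanishes at one point is zero.
\end{itemize}

Fix a general $o$ and $\varphi\in\Gamma(Y_o,\cF)$. Let $Z:=q^{-1}(Y_o)$; its fibre over $s\in W$ is $Y_{os}$. Choose a dense open $S\subset W$ with $q(\cY_S)\subset U$. By generic flatness and base change, after shrinking $S$, the restriction
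\[
\pi_*(q^*\cF)\longrightarrow\pi_*\bigl((q^*\cF)_Z\bigr)
\]
is a homomorphism of vector bundles on $S$ with fibres $\Gamma(Y_s,\cF)\to\Gamma(Y_{os},\cF)$. By (a), we may assume that it is an isomorphism. Hence $q^*\varphi$ extends from $Z\cap\cY_S$ to a section $\psi\in\Gamma(\cY_S,q^*\cF)$. Write $\psi_s$ for its restriction to $Y_s$.

For general $(s,t)$, both $\psi_s$ and $\psi_t$ equal $\varphi$ on $Y_{ost}\neq\emptyset$, so they agree on $Y_{st}$ by (b). Now
\[
\cY_S\times_X\cY_S=\{(s,t,x)\mid s,t\in S,\ x\in Y_{st}\}
\]
is integral, being open in a vector bundle over $X$. The two pull-backs of $\psi$ agree on a non-empty open subset of it, hence everywhere. Since $q$ is smooth, $\psi$ descends to a section $\Phi$ of $\cF$ over the neighbourhood $q(\cY_S)$. The complement of the latter has codimension at least three, so $\Phi$ extends to $U$. It equals $\varphi$ on the non-empty open subset $Y_o\cap q(\cY_S)$ of $Y_o$, hence on all of $Y_o$.
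\end{proof}

\begin{proposition}\label{prop:key}
If $\V_{Y_s}$ splits for general $s$, then $\V$ is a successive extension of line bundles. If in addition $\End(\V_{Y_{st}})$ is semi-simple for general $(s,t)$, then $\V$ splits.
\end{proposition}

\begin{proof}
By (T2), for general $s$ there are $\cL_1,\dots,\cL_r\in\Pic(X)$ with $\V_{Y_s}\cong\bigoplus_j(\cL_j)_{Y_s}$. Up to order, they do not depend on the general $s$. Indeed, the lists for $s$ and $t$ agree on $Y_{st}$ by the Krull--Schmidt theorem \cite{at}, hence on $X$ by (T2).

Fix a polarization of $X$, and number the $\cL_j$ so that their degrees on $Y_{st}$ are non-increasing. (Here $\dim Y_{st}\ge1$ by (T2), and the class $[Y_{st}]=c_\nu(\cN)^2$ is independent of $(s,t)$.) On $Y_{st}$, a line bundle of degree at most zero with a non-zero section is trivial. So (T2) gives, for $i\le j$:
\begin{equation}\label{eq:order}
\text{either}\quad\cL_i\cong\cL_j\qquad\text{or}\quad\Gamma(Y_{st},\cL_i^{-1}\otimes\cL_j)=0.
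\end{equation}

\noindent\emph{Claim.} Let $\cF$ be a vector bundle on a neighbourhood $U$, with $\cF_{Y_s}\cong\bigoplus_{j\ge i}(\cL_j)_{Y_s}$ for general $s$. Then, on a smaller neighbourhood, $\cF$ is the restriction of a successive extension of line bundles on $X$.

\smallskip
We use descending induction on $i$, the case $i=r+1$ being trivial. By \eqref{eq:order}, Lemma \ref{lm:glue} applies to $\cL_i^{-1}\otimes\cF$. It gives $\Phi:\cL_i\to\cF$ over $U$ without zeros on some $Y_o$. Removing the zeros of $\Phi$ from $U$ leaves a neighbourhood, on which we have an exact sequence of vector bundles
\[
0\to\cL_i\xrightarrow{\ \Phi\ }\cF\to\cF'\to0 .
\]
Along a general $Y_s$, the map $\Phi$ is a constant vector in the sum of the copies of $\cL_i$. Thus $\cF'_{Y_s}\cong\bigoplus_{j>i}(\cL_j)_{Y_s}$. After shrinking $U$ again, we have $\cF'\cong\cQ_U$, where $\cQ$ is a successive extension of line bundles on $X$. By \eqref{eq:depth}, the class of the sequence in $H^1(U,\cQ^\vee\otimes\cL_i)$ comes from $X$. The claim follows.

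Now take $\cF=\V$. The isomorphism given by the claim and its inverse extend to $X$ by \eqref{eq:depth}. This proves the first assertion.

Homomorphisms between non-isomorphic line summands of $\V_{Y_{st}}$ lie in the radical of $\End(\V_{Y_{st}})$. If the radical is zero, then \eqref{eq:order} holds for all $i,j$. Lemma \ref{lm:glue} then applies to $\E$ on $U=X$, and $\V$ splits by Lemma \ref{lm:eigen}.
\end{proof}


\section{The genericity criterion: general sections of an ample bundle}\label{s:main}

Let $W=\Gamma(X,\cN)$, and let $|W|$ be the projective space of lines in $W$.

\begin{theorem}\label{thm:main}
Let $\cN$ be ample and globally generated, with $n\ge\max\{3\nu,4\}$. Suppose that $\V$ splits along one of the following:
\begin{itemize}
\item[(1)] $Y_s$, for general $s$;
\item[(2)] the zero locus of the geometric generic point of $|W|$;
\item[(3)] a single $Y_s$, where $X,\cN,\V$ are defined over an algebraically closed subfield $\bk_0\subset\bk$, and the coordinates of $[s]$ in an affine chart of $|W|$ defined over $\bk_0$ are algebraically independent over $\bk_0$.
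\end{itemize}
Then $\V$ is a successive extension of line bundles. It splits if $H^1(X,\cL)=0$ for every $\cL\in\Pic(X)$, or if $\End(\V_{Y_{st}})$ is semi-simple for general $(s,t)$.
\end{theorem}

\begin{proof}
Cases (2) and (3) reduce to (1) by spreading out. Put $\bk_0=\bk$ in case (2). In both cases $\V$ splits along the zero locus of a $K$-point lying over the generic point of $|W|_{\bk_0}$, for some field $K\supset\bk_0$. This point and the splitting are defined over a finitely generated $\bk_0$-algebra $R\subset K$. The morphism $\Spec(R\otimes_{\bk_0}\bk)\to|W|$ is dominant, so its image contains a dense open set. This gives (1).

By Proposition \ref{prop:key}, it remains to check (T1)--(T3). By the Lefschetz principle, we may do so over $\mathbb C$. We use Sommese's theorem \cite{so}, \cite[Theorem 7.1.1]{la}: \emph{if $Y\subset X$ is the zero locus of a section of an ample bundle of rank $e$, then $H^i(X,\mathbb Z)\to H^i(Y,\mathbb Z)$ is bijective for $i<n-e$ and injective for $i=n-e$.} For $Y$ smooth, the Hodge decomposition and the exponential sequence then show that $\Pic(X)\to\Pic(Y)$ is injective if $n-e\ge2$, and bijective if $n-e\ge3$.

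Apply this to $\cN$, $\cN^{\oplus2}$ and $\cN^{\oplus3}$. The inequalities $n-\nu\ge3$, $n-2\nu\ge2$ and $n-3\nu\ge0$ give (T1) and (T2). If $\nu=1$, then $Y_s$ is an ample divisor and (T3) is clear. If $\nu\ge2$, then $n-\nu\ge4$. The class of a subvariety of codimension at most two is non-zero, so it restricts to a non-zero class on $Y_s$. Hence the subvariety meets $Y_s$.
\end{proof}

The next example shows that the condition (SS) of \cite[Theorems 4.7 and 4.9]{h1}, namely the semi-simplicity of $\End(\V_{Y_s})$, does not force $\V$ to split.

\begin{example}\label{ex:ss}
Let $X=\PP^1\times\PP^d$ with $d\ge4$, and put $\cN=\cO(d,1)$, $\cM=\cO(-2,1)$. As $H^1(X,\cM)\ne0$, there is a non-trivial extension
\[
0\to\cM\to\V\to\cO_X\to0 .
\]
A general section of $\cN$ is $s=\sum_{i=0}^d f_ix_i$, where the $f_i$ form a basis of $\Gamma(\PP^1,\cO(d))$. The kernel of $(f_i):\cO_{\PP^1}^{\oplus(d+1)}\to\cO_{\PP^1}(d)$ has rank $d$, degree $-d$ and no sections, so it is $\cO(-1)^{\oplus d}$. Therefore $Y_s\cong\PP^1\times\PP^{d-1}$, and $\cO(a,b)$ restricts to $\cO(a+b,b)$.

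Thus $\cM_{Y_s}=\cO(-1,1)$ has no cohomology, and its inverse has no sections. It follows that $\V_{Y_s}\cong\cM_{Y_s}\oplus\cO_{Y_s}$, and that $\End(\V_{Y_s})=\bk\times\bk$ is semi-simple. If $\V$ were split, then $\cO_X$ would be one of its summands, because $\Pic(X)$ injects into $\Pic(Y_s)$. But $\Gamma(X,\V)=0$, since $\Gamma(X,\cM)=0$ and the extension is non-trivial.

The argument of \cite{h1} fails here because $\cM$ acquires sections on $Y_{st}$, although it has none on $Y_s$. This is the reason for ordering the summands by their degree on $Y_{st}$.
\end{example}


\section{Splitting on Grassmannians and partial flag varieties}\label{s:flag}

Let $a=(a_1,\dots,a_p)$, $p\ge2$, be non-negative integers, and let $T$ be a vector space of dimension $\sum a_l$. We denote by $F_a$ the variety of flags
\[
0=U_0\subset U_1\subset\dots\subset U_p=T,\qquad\dim U_l/U_{l-1}=a_l,
\]
and by $\cU_l$ its tautological bundles. If $b_l\le a_l$ for all $l$, a \emph{standard embedding} $F_b\subset F_a$ is obtained by writing $T=T'\oplus T''$ and adding a fixed flag of type $a-b$ in $T''$ to the flags of type $b$ in $T'$.

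The Chow ring of $F_a$ is generated by the classes $c_i(\cU_l/\cU_{l-1})$, $1\le i\le a_l$, and the relations are the homogeneous parts of $\prod_l c(\cU_l/\cU_{l-1})=1$; see \cite{gr}. Hence, for a standard embedding,
\begin{equation}\label{eq:chow}
A^i(F_a)\to A^i(F_b)\quad\text{is bijective for }i\le\min_l b_l .
\end{equation}

\begin{lemma}\label{lm:h1}
If all $a_l\ge2$, then $H^1(F_a,\cL)=0$ for every line bundle $\cL$.
\end{lemma}

\begin{proof}
Write $\cL=\bigotimes_{0<l<p}\det(\cU_l^\vee)^{m_l}$. If all $m_l\ge0$, then $\cL$ is nef on a Fano variety, and Kodaira vanishing applies. If some $m_l<0$, then $\cL^{-1}$ is ample on the fibres of the map which forgets $U_l$. These are Grassmannians of dimension $a_la_{l+1}\ge2$, so $\cL$ has neither $H^0$ nor $H^1$ on them, again by Kodaira. The Leray spectral sequence concludes.
\end{proof}

\begin{theorem}\label{thm:flag}
Suppose that all $a_l\ge2$. A vector bundle $\V$ on $X=F_a$ splits as soon as it splits along one standardly embedded $F_{(2,\dots,2)}$.
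\end{theorem}

For $p=2$, this reduces the problem on a Grassmannian to $\mathrm{Gr}(2;\bk^4)$. The family and the rigidity argument in the proof are those of \cite[\S6.2]{h1}.

\begin{proof}
We use induction on $\dim T$, and may assume that $a_j\ge3$ for some $j$. Let $a(i)$ be obtained from $a$ by replacing $a_j$ with $a_j-i$. Put
\[
\cN:=(T\otimes\cO_X)/\cU_j\ \oplus\ \cU_{j-1}^\vee,\qquad W:=T\oplus T^\vee .
\]
Take $i\le3$ elements $(e_\alpha,\eta_\alpha)\in W$ such that the matrix $(\eta_\alpha(e_\beta))$ is invertible. Then $T=T'\oplus T''$, where $T'=\bigcap\ker\eta_\alpha$ and $T''$ is spanned by the $e_\alpha$. Their common zero locus is $\{U_{j-1}\subset T',\ T''\subset U_j\}$, which is a standard $F_{a(i)}$. This gives (T1). The entries of $a(1)$ are at least two, and those of $a(2)$ at least one. So \eqref{eq:chow} gives (T2), and also (T3), because a subvariety has non-zero class. Thus $\cY$ is a test family.

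The given embedding of $F_{(2,\dots,2)}$ factors into standard embeddings through some $F_{a(1)}$, as one sees in a basis adapted to the fixed flag. This $F_{a(1)}$ is $Y_o$ for a point $o$ of $S:=\{(e,\eta)\mid\eta(e)\ne0\}$. The morphism $\pi$ is smooth over $S$, which is a single orbit of $\mathrm{GL}(T)\times\bk^*$.

By induction and \eqref{eq:chow}, there are a split bundle $\V'$ on $X$ and an isomorphism $\V'_{Y_o}\to\V_{Y_o}$. Lemma \ref{lm:h1} gives $H^1(Y_o,(\V')^\vee\otimes\V)=0$. By cohomology and base change \cite[Theorem III.12.11]{ag}, the isomorphism extends to a homomorphism $q^*\V'\to q^*\V$ over an open subset of $S$ containing $o$. It remains invertible on the nearby fibres, as $\pi$ is proper. So $\V$ splits along the general $Y_s$. By Proposition \ref{prop:key} it is a successive extension of line bundles, and by Lemma \ref{lm:h1} it splits.
\end{proof}


\section{A complement: ampleness conditions for arbitrary sections}\label{s:ample}

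\begin{theorem}[{\cite[Theorem 3.1]{h1}}]
Let $Y\subset X$ have codimension $\nu\le n-2$, and suppose that $\V_Y$ splits. Then $\V$ splits in each of the following cases.
\begin{itemize}
\item[(a)] $Y$ is the zero scheme of a regular section of an ample bundle $\cN$ of rank $\nu$, and one of the following holds:
\begin{itemize}
\item[(i)] $\Sym^{1+r^2}\E\otimes\Sym^{1+\nu}\cN\otimes(\det\cN)^{-1}$ is ample;
\item[(ii)] $\E\otimes\cN$ is ample and $(\nu+1)^2/4\le n-r^2$;
\item[(iii)] $Y$ is smooth, $2\nu+1\le n$, and $\cN=\cG\otimes\cA$, where $\cG$ is globally generated, $\cA$ is an ample line bundle, and $\E_Y\otimes\cA_Y$ is ample.
\end{itemize}
\item[(b)] $Y$ is smooth with ample normal bundle $\cN_Y$, the cohomological dimension $\cd(X\setminus Y)$ is at most $n-2$, and $\E_Y\otimes\Sym^{1+\nu}\cN_Y\otimes(\det\cN_Y)^{-1}$ is ample.
\end{itemize}
\end{theorem}

\begin{proof}
We check the surjectivity required by Lemma \ref{lm:eigen}. Projective bundles parametrize quotients, and $\kappa$ denotes a canonical bundle. Tensor products and direct summands of ample bundles are ample. A relatively very ample line bundle with ample direct image is ample.

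\smallskip\noindent\emph{Cases} (i), (ii). By the Koszul resolution and Serre duality, it suffices to prove
\begin{equation}\label{eq:van}
H^{n-j}\bigl(X,\kappa_X\otimes\E\otimes\textstyle\bigwedge^j\cN\bigr)=0,\qquad1\le j\le\nu.
\end{equation}
Let $f:Z\to X$ be the fibre product of $\PP(\E)$ with the Grassmann bundle of rank $j$ quotients $\cQ$ of $\cN$. For $\cL:=\cO(1)\otimes\det\cQ$ we have $Rf_*\cL=\E\otimes\bigwedge^j\cN$.

In case (i), $\cB:=\Sym^{1+\nu}\cN\otimes(\det\cN)^{-1}$ is ample, as $\cO_X$ is a summand of $\E$. The direct image of
\[
\cL\otimes\kappa_{Z/X}^{-1}=\cO(1+r^2)\otimes(\det\cQ)^{1+\nu}\otimes f^*(\det\cN)^{-j}
\]
is a summand of $\Sym^{1+r^2}\E\otimes\cB^{\otimes j}$, by Pieri's rule. So this line bundle is ample, and \eqref{eq:van} is Kodaira vanishing on $Z$.

In case (ii), $\cL$ is ample, because $f_*\cL$ is a summand of $\E\otimes\cN^{\otimes j}$. On a Grassmannian, $\Omega^i(1)$ has no cohomology for $i>0$ \cite{lp}. Hence $Rf_*(\Omega_Z^n\otimes\cL)=\kappa_X\otimes f_*\cL$. The numerical hypothesis gives
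\[
n+(n-j)>n+r^2-1+j(\nu-j)=\dim Z,
\]
so \eqref{eq:van} is Nakano vanishing on $Z$.

\smallskip\noindent\emph{Cases} (iii), (b). In case (iii) one has the known bound $\cd(X\setminus Y)\le\nu-1$ (cf.\ \cite{ot}). Indeed, the complement in $\PP(\cN)$ of the ample divisor defined by the section is affine, and it is an $\mathbb A^{\nu-1}$-bundle over $X\setminus Y$. Its relative de Rham complex gives each coherent sheaf on $X\setminus Y$ an acyclic resolution of length $\nu-1$.

So $\cd(X\setminus Y)\le n-2$ in both cases. By \cite[Theorem III.3.4]{as}, every section of $\E$ over the formal completion along $Y$ then comes from $X$. It is therefore enough to show
\begin{equation}\label{eq:van2}
H^1(Y,\ell^{-1}\otimes\Sym^m\cN_Y^\vee)=0
\end{equation}
for $m\ge1$ and every line summand $\ell$ of $\E_Y$. In case (b), this is Serre dual to Kodaira vanishing for the ample bundle $\cO(m+\nu)\otimes\ell\otimes(\det\cN_Y)^{-1}$ on $\PP(\cN_Y)$.

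In case (iii), $\cM:=\ell\otimes\cA_Y^m$ is ample. Choose an exact sequence $0\to\cK\to T\otimes\cO_Y\to\cG_Y\to0$, with $T$ a vector space. Differentiation along $\cK$ gives the exact sequence
\[
0\to\Sym^m\cG_Y^\vee\to\Sym^mT^\vee\otimes\cO_Y\to\Sym^{m-1}T^\vee\otimes\cK^\vee .
\]
Since $H^0(\cM^{-1})=H^1(\cM^{-1})=0$, the vanishing \eqref{eq:van2} follows from that of
\[
H^0(\cK^\vee\otimes\cM^{-1})\cong H^1(\cG_Y^\vee\otimes\cM^{-1}).
\]
By Le Potier's theorem \cite[Theorem 7.3.5]{la}, the dual of an ample bundle of rank $\nu$ on $Y$ has no cohomology in degrees at most $\dim Y-\nu$. Here $\dim Y-\nu\ge1$, so the last group is zero.
\end{proof}


\end{document}
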